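\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\JJ}{{\mathcal J}}
\newcommand{\Hyp}{{\mathbf H}}

\title{Relative Rigidity, Distant Pairs and Thin Hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mj states that a uniformly proper bijection between the
cosets of infinite index quasiconvex subgroups of two hyperbolic groups
is induced by a quasi-isometry. We deduce this from a single estimate on
geodesic hexagons, by locating each point with just two cosets that are
far from each other. The proof uses no Helly-type theorem, no finiteness
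of height or width, and no compactness argument. It extends to spaces
that are not proper and to collections that are not locally finite. We
also recover the companion results on $C$-complexes and relatively
hyperbolic groups.

\begin{center}
AMS subject classification = 20F67 (Primary), 20F65 (Secondary)
\end{center}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and Statement of Results}

Suppose that we are told the approximate distances between the members
of a collection $\JJ$ of subsets of a space $X$. Can $X$ be recovered up
to quasi-isometry? Schwartz \cite{schwartz} showed that it can when
$\JJ$ is a symmetric pattern of geodesics in $\Hyp^n$. Mj \cite{mj}
named the phenomenon {\em relative rigidity} and established it for
quasiconvex subgroups of hyperbolic groups. This note gives a short
proof of his main theorem \cite[Theorem 3.5]{mj}, which is also the
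first step in the proof of pattern rigidity in \cite{biswas-mj}. The
terms are defined in Section \ref{prelim}.

\medskip

\noindent{\bf Theorem \ref{main}:} {\it For $i=1,2$, let $G_i$ be a
hyperbolic group with Cayley graph $\Gamma_i$, and let $H_i$ be an
infinite quasiconvex subgroup of infinite index. Let $\JJ_i$ consist of
the translates of the join of the limit set of $H_i$. Then every
uniformly proper bijection $\phi\colon\JJ_1\to\JJ_2$ is induced by a
quasi-isometry $q\colon\Gamma_1\to\Gamma_2$.}

\medskip

The proof in \cite{mj}, which follows the plan of \cite{schwartz}, takes
all the joins passing near a point $x$, applies $\phi$, and defines
$q(x)$ as a coarse barycenter of the images. Two things then have to be
shown.
\begin{enumerate}
\item {\em A barycenter exists.} This is a Helly-type theorem for
pairwise close quasiconvex sets. It is proved in \cite{mj} by induction
and a limiting argument in the boundary, and it also follows from
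Niblo--Reeves \cite[Lemma 7]{niblo-reeves}.
\item {\em The barycenter is coarsely unique.} Finiteness of width
\cite{gmrs} and a consequence of Short's intersection theorem
\cite{short} provide two images with disjoint limit sets. A projection
estimate then bounds their coarse intersection.
\end{enumerate}
These ingredients have since been simplified. Chepoi, Dragan and Vax\`es
\cite{cdv} gave a direct proof of a stronger Helly theorem. Hruska and
Wise \cite[Section 4]{hruska-wise} gave a self-contained account of
height and width, and Haettel, Hoda and Petyt \cite{hhp} observed that
bounded packing, which implies finite width, follows from \cite{cdv}.
The shortest proof of Theorem \ref{main} that we can assemble from the
literature inserts these arguments into steps (1) and (2).

Here we do without both steps. Instead of many joins that are close to
one another, we attach to $x$ {\em two joins $A,B$ that are far from one
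another}. Then $\phi A$ and $\phi B$ are far apart, by the very
definition of a uniformly proper map. We take any geodesic from $\phi A$
to $\phi B$, and let $q(x)$ be a point on it that is equidistant from
the two. A thin hexagon shows that every quasiconvex set $C$ near both
$\phi A$ and $\phi B$ is near $q(x)$ (Lemma \ref{bridge}). When $C$ is a
join, this says that $q$ induces $\phi$. When $C$ is a point, it shows
that $q$ is a quasi-isometry. The same lemma produces the pair $A,B$
(Lemma \ref{distant}). The complete argument occupies Sections
\ref{sec-qc} and \ref{sec-pair}.

The groups serve only to supply distant pairs. Call a collection
{\em spread} if for each $D$ there is an $R$ such that every point lies
within $R$ of two members that are more than $D$ apart. What we actually
prove is the following statement, in which no local finiteness is
assumed.

\medskip

\noindent{\bf Theorem \ref{general}:} {\it For $i=1,2$, let $\JJ_i$ be a
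spread collection of uniformly quasiconvex subsets of a hyperbolic
geodesic space $X_i$. Then every uniformly proper bijection
$\phi\colon\JJ_1\to\JJ_2$ is induced by a quasi-isometry
$q\colon X_1\to X_2$, which is unique up to bounded distance.}

\medskip

In Sections \ref{sec-cc} and \ref{sec-rh} we deduce the results of
\cite{mj} on $C$-complexes and on relative hyperbolicity. The separate
theorem of \cite{mj} on flats in higher rank symmetric spaces is not
treated here.

Several of the ideas we use are old. Extending a map by transporting
finite configurations is the method of \cite{schwartz} and \cite{mj},
and of Paulin \cite{paulin} for triples of boundary points. A pair of
joins is already used to pin down a point in step (2) above, and again
in \cite{mj-hs}. Lemma \ref{bridge} is a form of the familiar fact that
distant quasiconvex sets are joined by a coarsely unique bridge; see for
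instance Kapovich--Weidmann \cite[Lemma 5.2]{kw}. For cosets, Lemma
\ref{distant} amounts to the existence of infinitely many double cosets,
which is known from Arzhantseva \cite{arz} and also follows from bounded
packing \cite{gmrs,hruska-wise}. We prove both lemmas in full. Our
contribution is the observation that distant pairs are preserved by
$\phi$ and suffice for the whole construction.

\subsection{Hyperbolic Spaces, Joins and Pairings}\label{prelim}

All spaces are geodesic, and all subsets considered are non-empty. The
distance between subsets is $d(A,B)=\inf\{d(a,b):a\in A,\ b\in B\}$, and
``$A$ is within $t$ of $B$'' means $d(A,B)\le t$. Points are identified
with singletons. A collection of subsets may contain repetitions.

A space is {\bf $\delta$-hyperbolic} if each point on a side of a
geodesic triangle is within $\delta$ of one of the other two sides.
Cutting a geodesic $n$-gon into triangles, we see that each point on a
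side is within $(n-2)\delta$ of one of the other sides. A subset $A$ is
{\bf $k$-quasiconvex} if each point of each geodesic with endpoints in
$A$ is within $k$ of $A$. We always take $k\ge\delta$. Then points and
closed balls are $k$-quasiconvex, as one sees from a triangle with a
vertex at the center.

Let $H$ be an infinite quasiconvex subgroup of a hyperbolic group $G$
with Cayley graph $\Gamma$, and let $\Lambda\subset\partial G$ be its
limit set. The {\bf join} $J(\Lambda)$ consists of the points lying on
bi-infinite geodesics with both ends in $\Lambda$. All we need is the
standard fact that $J(\Lambda)$ is an $H$-invariant quasiconvex set at
finite Hausdorff distance from $H$. The associated collection $\JJ$ has
one member $gJ(\Lambda)$ for each coset $gH$.

\begin{defn}[\cite{schwartz,mj}]\label{defs}
Let $\JJ_i$ be a collection of subsets of $X_i$, for $i=1,2$. A
bijection $\phi\colon\JJ_1\to\JJ_2$ is {\bf uniformly proper} if there
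is a function $f\colon[0,\infty)\to[0,\infty)$ such that, for all
$A,B\in\JJ_1$ and $t\ge0$,
\[
d(A,B)\le t\ \Rightarrow\ d(\phi A,\phi B)\le f(t),\qquad
d(\phi A,\phi B)\le t\ \Rightarrow\ d(A,B)\le f(t).
\]
A map $q\colon X_1\to X_2$ {\bf induces} $\phi$ if there is a function
$h\colon[0,\infty)\to[0,\infty)$ such that, for all $x\in X_1$,
$J\in\JJ_1$ and $t\ge0$,
\[
d(x,J)\le t\ \Rightarrow\ d(q(x),\phi J)\le h(t).
\]
\end{defn}

In \cite{mj} such a map $q$ is said to {\em pair $\JJ_1$ and $\JJ_2$ as
$\phi$ does}. The functions there are defined on the integers, which
makes no difference after rounding up. We may and do assume that
$f(t)\ge t$.

\section{Distant Quasiconvex Sets}\label{sec-qc}

In this section $X$ is $\delta$-hyperbolic, $k\ge\delta$, and
\[
c=k+4\delta .
\]

\subsection{Bridges}

The following is the only geometric estimate we need.

\begin{lemma}\label{bridge}
Let $A,B\subset X$ be $k$-quasiconvex, with $d(A,B)>2c$. There is a
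point $m=m(A,B)$ such that every $k$-quasiconvex set $C$ satisfies
\[
d(m,C)\le\max\{d(A,C),\,d(B,C)\}+c .
\]
\end{lemma}

\begin{proof}
Take any geodesic $[a,b]$ with $a\in A$ and $b\in B$. By continuity it
contains a point $m$ with $d(m,A)=d(m,B)$. This common value is at least
$\frac12 d(A,B)$, so it exceeds $c$.

Let $a'\in A$, $b'\in B$ and $u,v\in C$ be arbitrary, and complete
$[a,b]$ to a geodesic hexagon with successive vertices $a,a',u,v,b',b$.
The point $m$ is within $4\delta$ of one of the other five sides. That
side is neither $[a,a']$ nor $[b',b]$, since otherwise $m$ would be
within $k+4\delta=c$ of $A$ or $B$. So it is one of $[a',u]$, $[u,v]$,
$[v,b']$, and
\[
d(m,C)\le4\delta+\max\{d(a',u),\,k,\,d(v,b')\}
\le\max\{d(a',u),\,d(v,b')\}+c .
\]
Now take the infimum over $a',u,v,b'$.
\end{proof}

\subsection{Existence of Distant Pairs}

\begin{defn}
A collection $\JJ$ of subsets of a space $X$ is {\bf spread} if for
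every $D\ge0$ there is an $R\ge0$ such that each $x\in X$ is within $R$
of two members $A,B\in\JJ$ with $d(A,B)>D$.
\end{defn}

Let $n(x,r)$ be the number of members of $\JJ$ within $r$ of $x$.
Consider the following counting conditions, which are the first two of
the four axioms in \cite[Section 3.4]{mj}.
\begin{enumerate}
\item[(C1)] $M(r)=\sup_x n(x,r)$ is finite for every $r$.
\item[(C2)] $\inf_x n(x,r)\to\infty$ as $r\to\infty$.
\end{enumerate}

\begin{lemma}\label{distant}
A collection $\JJ$ of $k$-quasiconvex subsets of $X$ that satisfies
{\rm(C1)} and {\rm(C2)} is spread.
\end{lemma}

\begin{proof}
Given $D$, choose first $r$ and then $R\ge r$ so that, for all $x$,
\[
n(x,r)>M(D+c)\qquad\text{and}\qquad n(x,R)>M(r+2c).
\]
Fix $x$, and let $U$ be the closed ball of radius $r$ about $x$. By the
second inequality, some $B\in\JJ$ has $r+2c<d(x,B)\le R$. Then
$d(U,B)>2c$, so Lemma \ref{bridge} provides a point $m=m(U,B)$. By the
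first inequality, some $A\in\JJ$ has $d(x,A)\le r$ and $d(m,A)>D+c$.
Since $d(U,A)=0$, Lemma \ref{bridge} gives $d(m,A)\le d(B,A)+c$. Hence
$d(A,B)>D$.
\end{proof}

\noindent{\bf Note:} If the infimum in (C2) is taken only over a subset
$Z\subset X$, the same proof gives the required pair for each $x\in Z$.
This will be used in Section \ref{sec-rh}.

\begin{cor}\label{joins}
Let $H$ be an infinite quasiconvex subgroup of infinite index in a
hyperbolic group $G$. Then the associated collection $\JJ$ of joins is
spread in $\Gamma$.
\end{cor}

\begin{proof}
Let $e$ be the Hausdorff distance between $H$ and $J(\Lambda)$. If
$gJ(\Lambda)$ is within $r$ of $1$, then $gH$ contains an element of
length at most $r+e$. So $n(1,r)$ is finite. It tends to infinity with
$r$ because there are infinitely many cosets. By $G$-invariance,
$n(1,r-1)\le n(x,r)\le n(1,r+1)$ for every $x\in\Gamma$. Thus (C1) and
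(C2) hold, and Lemma \ref{distant} applies.
\end{proof}

\section{Relative Rigidity}

\subsection{From Pairings to Quasi-isometries}\label{sec-pair}

For $i=1,2$, let $\JJ_i$ be a spread collection of $k$-quasiconvex
subsets of a $\delta$-hyperbolic space $X_i$, and put $c=k+4\delta$ as
before. Let $\phi\colon\JJ_1\to\JJ_2$ be a uniformly proper bijection,
with $f$ as in Definition \ref{defs}.

\medskip

\noindent{\bf Construction of $q$.} Choose an $R$ that serves for both
collections in the definition of spread, with $D=f(2c)$. For each
$x\in X_1$ pick $A_x,B_x\in\JJ_1$ within $R$ of $x$ such that
\[
d(A_x,B_x)>f(2c)\ge2c .
\]
Uniform properness forces $d(\phi A_x,\phi B_x)>2c$, so we may set
\[
q(x)=m(\phi A_x,\phi B_x).
\]
By Lemma \ref{bridge}, whenever $C$ is a member of $\JJ_2$ or a point of
$X_2$,
\begin{equation}\label{key}
d(q(x),C)\le\max\{d(\phi A_x,C),\,d(\phi B_x,C)\}+c .
\end{equation}
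Define $p\colon X_2\to X_1$ in the same way from $\phi^{-1}$.

\begin{lemma}\label{induces}
The maps $q$ and $p$ induce $\phi$ and $\phi^{-1}$ respectively, with
$h(t)=f(t+R)+c$.
\end{lemma}

\begin{proof}
If $J\in\JJ_1$ is within $t$ of $x$, then it is within $t+R$ of both
$A_x$ and $B_x$. So $\phi J$ is within $f(t+R)$ of both $\phi A_x$ and
$\phi B_x$. Apply \eqref{key} with $C=\phi J$. The case of $p$ is
symmetric.
\end{proof}

\begin{lemma}\label{qi}
The map $q$ is a quasi-isometry, with quasi-inverse $p$.
\end{lemma}

\begin{proof}
Suppose that $d(x,y)\le1$. Then $y$ is within $R+1$ of $A_x$ and $B_x$,
so $q(y)$ is within $h(R+1)$ of $\phi A_x$ and $\phi B_x$ by Lemma
\ref{induces}. Taking $C=q(y)$ in \eqref{key} gives $d(q(x),q(y))\le L$,
where $L=h(R+1)+c$. Subdividing geodesics, we obtain
\[
d(q(x),q(y))\le L\,d(x,y)+L\qquad\text{for all }x,y\in X_1,
\]
and likewise for $p$.

The point $x$ is within $R$ of $A_x$ and $B_x$. By Lemma \ref{induces},
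applied twice, $pq(x)$ is within $h(h(R))$ of $A_x$ and $B_x$. Comparing
each of these two points with $m(A_x,B_x)$ by Lemma \ref{bridge}, we get
\[
d(x,pq(x))\le E,\qquad\text{where }E=R+h(h(R))+2c .
\]
Therefore $d(x,y)\le L\,d(q(x),q(y))+L+2E$ for all $x,y\in X_1$.
Symmetrically $d(z,qp(z))\le E$ for all $z\in X_2$, so every point of
$X_2$ is within $E$ of the image of $q$.
\end{proof}

Finally, suppose that another map $q'$ induces $\phi$, with function
$h'$. Taking $C=q'(x)$ in \eqref{key} gives $d(q(x),q'(x))\le h'(R)+c$.
We have proved:

\begin{theorem}\label{general}
For $i=1,2$, let $\JJ_i$ be a spread collection of uniformly quasiconvex
subsets of a hyperbolic geodesic space $X_i$. Then every uniformly
proper bijection $\phi\colon\JJ_1\to\JJ_2$ is induced by a
quasi-isometry $q\colon X_1\to X_2$, which is unique up to bounded
distance.
\end{theorem}

Together with Corollary \ref{joins}, this gives Mj's theorem.

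\begin{theorem}\label{main}
For $i=1,2$, let $G_i$ be a hyperbolic group with Cayley graph
$\Gamma_i$, and let $H_i$ be an infinite quasiconvex subgroup of
infinite index. Let $\JJ_i$ consist of the translates of the join of the
limit set of $H_i$. Then every uniformly proper bijection
$\phi\colon\JJ_1\to\JJ_2$ is induced by a quasi-isometry
$q\colon\Gamma_1\to\Gamma_2$.
\end{theorem}

A spread collection remains spread when repetitions are deleted or new
members are added. So Theorem \ref{main} holds whether or not equal
translates are counted with multiplicity, and it holds for finitely many
subgroups at once. One may also use the cosets themselves in place of
the joins, and then $H_i$ is allowed to be finite.

\begin{rmk}
Theorem \ref{general} also applies to collections that violate (C1),
such as the collection of all geodesic lines in $\Hyp^n$, $n\ge2$. On
the other hand, it is not enough for the collections to cover the
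spaces. The vertical lines in the upper half-plane model of $\Hyp^2$ are
at mutual distance zero, so every permutation of them is uniformly
proper. A transposition is not induced by a quasi-isometry, because the
boundary map would be discontinuous.
\end{rmk}

\subsection{C-Complexes}\label{sec-cc}

The $C$-complex $C(G,H)$ of \cite{mj} has the members $gJ(\Lambda)$ of
$\JJ$ as its vertices. Finitely many of them span a simplex when their
limit sets $g\Lambda$ have a common point.

Consider the map $q$ of Theorem \ref{main}, and let $J\in\JJ_1$. Each
point of $q(J)$ is within $h(0)$ of $\phi J$. Conversely, if
$z\in\phi J$, then $p(z)$ is within $h(0)+1$ of some $x\in J$, and so
$d(z,q(x))\le E+L(h(0)+2)$. Thus $q(J)$ and $\phi J$ are at finite
Hausdorff distance. The boundary homeomorphism
$\partial G_1\to\partial G_2$ determined by $q$
\cite[Theorem III.H.3.9]{bh} therefore carries the limit set of $J$ onto
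that of $\phi J$. Since a bijection preserves intersections, we recover
\cite[Theorem 3.7]{mj}:

\begin{theorem}\label{cc}
In the situation of Theorem \ref{main}, the bijection $\phi$ is a
simplicial isomorphism from $C(G_1,H_1)$ to $C(G_2,H_2)$.
\end{theorem}

\subsection{The Bridge Axiom and Relative Hyperbolicity}\label{sec-rh}

Say that a pair $(X,\JJ)$, with $X$ not necessarily hyperbolic, {\bf has
bridges} if there are a constant $D_0$ and a function $\beta$ with the
following property. For all $A,B\in\JJ$ with $d(A,B)>D_0$, there is a
point $m(A,B)\in X$ such that each member of $\JJ$ or point of $X$ that
is within $t$ of both $A$ and $B$ is within $\beta(t)$ of $m(A,B)$.

Section \ref{sec-pair} used hyperbolicity and quasiconvexity only
through this property, with $D_0=2c$ and $\beta(t)=t+c$. In general,
take $D_0$ and $\beta$ large enough for both pairs, and construct $q$
with $D=f(D_0)$. Lemmas \ref{induces} and \ref{qi} then hold, with the
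same proofs, for
\[
h(t)=\beta(f(t+R)),\qquad L=\beta(h(R+1)),\qquad
E=\beta(R)+\beta(h(h(R))).
\]

\begin{prop}\label{axiom}
If $(X_i,\JJ_i)$ has bridges and $\JJ_i$ is spread, for $i=1,2$, then
every uniformly proper bijection $\JJ_1\to\JJ_2$ is induced by a
quasi-isometry $X_1\to X_2$.
\end{prop}

We apply this to strong relative hyperbolicity, using Gromov's
definition as in \cite[Section 1.2]{mj}; see also \cite{bowditch}. Let
$\JJ$ be a collection of closed, rectifiably connected subsets of
$(X,d)$. Attach to each $J\in\JJ$ the cone $J^+=J\times[0,\infty)$ along
$J\times\{0\}$. In the cone, vertical rays have unit speed and
horizontal lengths at depth $t$ are scaled by $2^{-t}$. Call the
resulting path metric space $(Y,\rho)$. Then $X$ is {\bf strongly
hyperbolic relative to $\JJ$} if $Y$ is $\delta$-hyperbolic for some
$\delta$.

Assume this, and assume that $\JJ$ satisfies (C1) and (C2) in $X$. Let
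$\pi\colon Y\to X$ be the vertical projection, and put $\eta(s)=s2^s$.
Below, $A$ and $C$ stand for members of $\JJ$ or points of $X$, and we
set $C^+=C$ when $C$ is a point. We need three elementary facts.

\smallskip

\noindent(a) {\em The cones are $k$-quasiconvex in $Y$, for
$k=2\delta+1$.} Vertical rays are geodesics, and any two in the same
cone come within $1$ of each other. So a geodesic with endpoints in
$J^+$ is a side of a quadrilateral whose other sides are two vertical
segments in $J^+$ and a geodesic of length at most $1$.

\smallskip

\noindent(b) {\em We have
$\rho(A^+,C^+)\le d(A,C)\le\eta(\rho(A^+,C^+))$.} A path can leave a
cone only through its base, so $\rho(A^+,C^+)=\rho(A,C)\le d(A,C)$. A
path of length $s$ with endpoints in $X$ has depth at most $s$, so its
projection has length at most $\eta(s)$.

\smallskip

\noindent(c) {\em For $y\in Y$ we have
$d(\pi(y),C)\le\eta(2\rho(y,C^+))$.} If $y\in C^+$, both sides vanish.
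Otherwise every path from $y$ to $C^+$ meets $X$, so
$\rho(y,\pi(y))\le\rho(y,C^+)$. Hence
$\rho(\pi(y),C^+)\le2\rho(y,C^+)$, and (b) applies.

\smallskip

Put $c=k+4\delta$. If $A,B\in\JJ$ and $d(A,B)>\eta(2c)$, then
$\rho(A^+,B^+)>2c$ by (b), so Lemma \ref{bridge} gives a point
$y=m(A^+,B^+)\in Y$. If $C$ is within $t$ of $A$ and $B$, then
$\rho(y,C^+)\le t+c$, and (c) yields $d(\pi(y),C)\le\eta(2t+2c)$. Thus
$(X,\JJ)$ has bridges.

By (c), at most $M(\eta(2r))$ cones are within $r$ of any point of $Y$,
so the cones satisfy (C1) in $Y$. By (b), they satisfy (C2) over the
subset $X\subset Y$. Given $D$, the Note after Lemma \ref{distant}
provides an $R$ such that each $x\in X$ is within $\rho$-distance $R$ of
two cones that are more than $D$ apart. By (b), their bases are within
$\eta(R)$ of $x$ and more than $D$ apart in $X$. Thus $\JJ$ is spread,
and Proposition \ref{axiom} gives:

\begin{theorem}\label{relhyp}
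For $i=1,2$, let $X_i$ be strongly hyperbolic relative to a collection
$\JJ_i$ satisfying {\rm(C1)} and {\rm(C2)}. Then every uniformly proper
bijection $\JJ_1\to\JJ_2$ is induced by a quasi-isometry $X_1\to X_2$.
\end{theorem}

This is \cite[Theorem 3.11]{mj}, where (C1) and (C2) appear in the proof
rather than in the statement. They hold for the cosets of finitely many
infinite index peripheral subgroups of a finitely generated group, by
the count in Corollary \ref{joins}. Some such hypothesis is necessary: a
line and a hyperbolic plane are each strongly hyperbolic relative to a
single point.

\medskip

Lemma \ref{bridge} fails for two parallel lines in the Euclidean plane,
and so our argument does not apply in higher rank. This leaves a
question.

\smallskip

\noindent{\bf Question:} Let $\JJ$ be the collection of lifts of a
maximal flat torus in a compact irreducible locally symmetric space of
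non-compact type and higher rank. Is there a class of finite
configurations in $\JJ$, recognizable from mutual distances alone, that
can take the place of distant pairs?

\begin{thebibliography}{GMRS98}

\bibitem[Arz01]{arz}
G.~N. Arzhantseva.
\newblock On quasiconvex subgroups of word hyperbolic groups.
\newblock {\em Geom. Dedicata} 87:191--208, 2001.

\bibitem[BH99]{bh}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BM12]{biswas-mj}
K.~Biswas and M.~Mj.
\newblock Pattern rigidity in hyperbolic spaces: duality and PD
subgroups.
\newblock {\em Groups Geom. Dyn.} 6, 2012. arXiv:0809.4449.

\bibitem[Bow12]{bowditch}
B.~H. Bowditch.
\newblock Relatively hyperbolic groups.
\newblock {\em Internat. J. Algebra Comput.} 22, 1250016, 2012.

\bibitem[CDV17]{cdv}
V.~Chepoi, F.~F. Dragan, and Y.~Vax\`es.
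\newblock Core congestion is inherent in hyperbolic networks.
\newblock In {\em Proc. 28th ACM--SIAM Symposium on Discrete
Algorithms}, 2017. arXiv:1605.03059.

\bibitem[GMRS98]{gmrs}
R.~Gitik, M.~Mitra, E.~Rips, and M.~Sageev.
\newblock Widths of subgroups.
\newblock {\em Trans. Amer. Math. Soc.} 350:321--329, 1998.

\bibitem[HHP23]{hhp}
T.~Haettel, N.~Hoda, and H.~Petyt.
\newblock Coarse injectivity, hierarchical hyperbolicity, and
semihyperbolicity.
\newblock {\em Geom. Topol.} 27, 2023. arXiv:2009.14053.

\bibitem[HW09]{hruska-wise}
G.~C. Hruska and D.~T. Wise.
\newblock Packing subgroups in relatively hyperbolic groups.
\newblock {\em Geom. Topol.} 13, 2009. arXiv:math/0609369.

\bibitem[KW04]{kw}
I.~Kapovich and R.~Weidmann.
\newblock Freely indecomposable groups acting on hyperbolic spaces.
\newblock {\em Internat. J. Algebra Comput.} 14, 2004.
arXiv:math/0203015.

\bibitem[Mj08]{mj}
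M.~Mj.
\newblock Relative rigidity, quasiconvexity and $C$-complexes.
\newblock {\em Algebr. Geom. Topol.} 8:1691--1716, 2008.
arXiv:0704.1922.

\bibitem[Mj12]{mj-hs}
M.~Mj.
\newblock Pattern rigidity and the Hilbert--Smith conjecture.
\newblock {\em Geom. Topol.} 16, 2012. arXiv:0906.4243.

\bibitem[NR03]{niblo-reeves}
G.~A. Niblo and L.~D. Reeves.
\newblock Coxeter groups act on CAT(0) cube complexes.
\newblock {\em J. Group Theory} 6:399--413, 2003.

\bibitem[Pau96]{paulin}
F.~Paulin.
\newblock Un groupe hyperbolique est d\'etermin\'e par son bord.
\newblock {\em J. London Math. Soc.} 54:50--74, 1996.

\bibitem[Sch97]{schwartz}
R.~E. Schwartz.
\newblock Symmetric patterns of geodesics and automorphisms of surface
groups.
\newblock {\em Invent. Math.} 128:177--199, 1997.

\bibitem[Sho91]{short}
H.~Short.
\newblock Quasiconvexity and a theorem of Howson's.
\newblock In {\em Group Theory from a Geometrical Viewpoint}, World
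Scientific, 1991.

\end{thebibliography}

\end{document}
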